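\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Dl}{\Delta}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\EP}{\mathcal E\mathrm P}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
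\DeclareMathOperator{\ord}{ord}

\title[Critically Finite Random Maps at All Parameters]{Conformal Measures and Pressure of Critically Finite Random Maps at All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the critically finite random maps $T$ of an interval introduced by Atnip and Urba\'nski, over an arbitrary invertible ergodic base. They constructed $t$--conformal random measures for $t$ in a set $AA(T)$ of admissible parameters. Assuming two uniform distortion estimates that are used throughout their work, we prove the following.
\begin{enumerate}
\item $AA(T)=[0,+\infty)$. Moreover, for every real $t$ there is exactly one $t$--conformal random measure $\nu_t$.
\item The expected pressure is real analytic on all of $\RR$.
\item For every real $t$ the potential $-t\log|T'|$ has exactly one equilibrium state. It is equivalent to $\nu_t$, and its correlations decay exponentially, uniformly in the fiber.
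\end{enumerate}
In a larger class of maps we show that there is at most one phase transition, and we determine when it occurs. Finally, we show that the distortion estimates cannot be omitted: without them, conformal measures may fail to exist for all large $t$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theories meet in this paper: the thermodynamic formalism of random dynamical systems, and the geometric pressure of interval maps with critical points.

For random distance expanding maps, conformal measures and Gibbs states were constructed by Mayer, Skorulski and Urba\'nski \cite{MSU}. Under uniform hypotheses the pressure of such maps is real analytic, see \cite{Rugh} and \cite{MSU}. Random piecewise monotone maps with contracting potentials were treated by Atnip, Froyland, Gonz\'alez-Tokman and Vaienti \cite{AFGV}. Their weights have bounded variation and are bounded below on each branch. This rules out $|T'|^{-t}$, $t\ne0$, as soon as there is a critical point.

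For a single multimodal map, Przytycki and Rivera-Letelier \cite{PRL} proved analyticity of the geometric pressure, and uniqueness of conformal measures and equilibrium states, between the condensation and freezing parameters. Makarov and Smirnov \cite{MS96,MS00} described the phase transitions of complex maps at negative parameters, and Zhang \cite{Zhang} gave a version for interval maps.

The work closest to ours is that of Atnip and Urba\'nski \cite{AU}, who combined randomness with critical points. Their maps $T_\om$ are driven by an invertible ergodic transformation $\theta$ of a probability space $(\Om,m)$. Each $T_\om$ has negative Schwarzian derivative and maps every member of a finite family $\cG$ of intervals onto $I=[0,1]$. The critical values lie in $\{0,1\}$, the point $1$ is sent to $0$, and $0$ is a repelling fixed point. Let $\cJ_\om(T)$ be the set of points that can be iterated forever, let $\cJ(T)$ be the corresponding random set, and let $\vp_{\om,\Dl}:I\to\Dl$ be the inverse branches. A random probability measure $\nu$ on $\cJ(T)$ is \emph{$t$--conformal} if, for some measurable $\lm:\Om\to(0,\infty)$ and $m$--a.e.\ $\om$,
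\begin{equation}\label{conf}
\nu_\om(\vp_{\om,\Dl}(E))=\lm_\om^{-1}\int_E|\vp_{\om,\Dl}'|^t\,d\nu_{\theta\om}
\end{equation}
for all $\Dl\in\cG$ and all Borel sets $E\subset I$. The expected pressure is $\EP(t)=\int\log\lm\,dm$. It is proved in \cite{AU} that a $t$--conformal measure exists for every $t$ in
\begin{equation}\label{AA}
AA(T):=\Big\{t\ge0:\ \limsup_{k\to\infty}\EP_k(t)>-\frac{t\chi_0}{1+\gamma_+}\Big\}.
\end{equation}
Here the $\EP_k$ are the pressures of certain truncated systems, $\chi_0=\int\log T_\om'(0)\,dm$, and $1+\gamma_+$ is the largest critical order. It is also proved there that any two $t$--conformal measures are equivalent, that $\EP$ is monotone and Lipschitz on $AA(T)$, and that $AA(T)$ contains a neighborhood of $[0,b_T]$ in $[0,\infty)$. The number $b_T$ is the almost sure Hausdorff dimension of $\cJ_\om(T)$. How far $AA(T)$ extends is not determined in \cite{AU}.

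We remove the admissibility condition and treat all real $t$. We work with \emph{regular} maps, see Definition~\ref{regular}. Regularity amounts to two uniform estimates, one on the critical branches and one at the fixed point. Both are stated in \cite[\S4.3]{AU} and underlie the proofs there. Apart from these estimates our class is larger than that of \cite{AU}. It includes \emph{exceptional} maps, those for which every preimage of $\{0,1\}$ in $(0,1)$ is critical. No map of \cite{AU} is exceptional.

To cover exceptional maps we allow infinite measures. A measurable family of non-zero Radon measures $\nu_\om$ on $(0,1)$ is called $t$--conformal if they are carried by the interiors of the members of $\cG$ and \eqref{conf} holds for all Borel sets $E\subset(0,1)$. For such families $\EP(t)$ is defined by the normalization of Section~\ref{sec:conf}. This agrees with the definition above whenever the measures are finite.

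\begin{theorem}\label{thmA}
Let $T$ be a regular critically finite random map.
\begin{enumerate}
\item For every $t\in\RR$ there is a $t$--conformal random Radon measure $\nu_t$ on $(0,1)$. It is atomless, and it is unique up to a factor depending on $\om$.
\item If $t\ge0$, or if $T$ is not exceptional, then $\nu_t$ is finite, and its normalization is the only $t$--conformal random probability measure on $\cJ(T)$.
\item For every $t\in\RR$ there is a unique $T$--invariant random probability measure $\mu_t\ll\nu_t$. It is ergodic and equivalent to $\nu_t$. There are $C\ge1$ and $\rho\in(0,1)$, depending on $t$ but not on $\om$, such that
\[
\big|\mu_{t,\om}\big((F\circ T_\om^n)\,g\big)-\mu_{t,\theta^n\om}(F)\,\mu_{t,\om}(g)\big|
\le C\rho^{\sigma n}\|F\|_{L^1(\mu_{t,\theta^n\om})}\|g\|_{C^\sigma}
\]
for all $n\ge0$, all integrable $F$, and all $g$ that are H\"older on $I$ with exponent $\sigma\in(0,1]$.
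\item The function $\EP:\RR\to\RR$ is real analytic, convex, and has negative derivative.
\item $\lim_{k\to\infty}\EP_k(t)=\EP(t)$ for all $t\ge0$, and $AA(T)=[0,+\infty)$.
\end{enumerate}
\end{theorem}

Our second result describes the equilibrium states. Let $M^1_m(T)$ be the set of $T$--invariant random probability measures on $\cJ(T)$. Let $M^{1,0}_m(T)$ consist of those that vanish on $\Om\times\{0,1\}$. We write $h_\mu$ for the fiber entropy, and we put
\[
\chi_\mu:=\int\log|T'|\,d\mu,\qquad \chi_+:=\sup\{\chi_\mu:\mu\in M_m^{1,0}(T)\}.
\]
An \emph{equilibrium state} for $t$ is a measure maximizing $h_\mu-t\chi_\mu$ over $M^1_m(T)$.

\begin{theorem}\label{thmB}
Let $T$ be regular. For every $t\in\RR$,
\[
\sup\{h_\mu-t\chi_\mu:\mu\in M^1_m(T)\}=\max\{\EP(t),-t\chi_0\}.
\]
\begin{enumerate}
\item If $\chi_+\ge\chi_0$, then for every $t\in\RR$ we have $\EP(t)>-t\chi_0$, the measure $\nu_t$ is finite, and $\mu_t$ is the only equilibrium state. Every non-exceptional map falls under this case.
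\item If $\chi_+<\chi_0$, then the equation $\EP(t)=-t\chi_0$ has exactly one solution $t_-$, and $t_-<0$. The only equilibrium state is $\mu_t$ for $t>t_-$ and $m\times\delta_0$ for $t<t_-$. At $t_-$ the equilibrium states are the convex combinations of these two measures, and the supremum is not differentiable. The measure $\nu_t$ is finite if and only if $t>t_-$.
\end{enumerate}
\end{theorem}

One would like to know whether conformal measures exist for all $t\ge0$ under the axioms (M1)--(M9) of \cite[\S4.1]{AU} alone. They do not.

\begin{theorem}\label{thmC}
There are a random map $T$ satisfying {\rm(M1)--(M9)} of \cite{AU} and a number $t_0>0$ such that, for every $t\ge t_0$, we have $t\notin AA(T)$ and there is no $t$--conformal random measure. This map satisfies all the conditions of Definition~\ref{regular} except {\rm(H4)}.
\end{theorem}

In particular, the estimate at the fixed point does not follow from (M1)--(M9), and it has to be assumed. We do not determine the exact range of existence for non-regular maps. As in the axioms of \cite{AU}, our critical orders do not depend on $\om$.

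We conjugate the transfer operators by a weight that is singular at $0$ and $1$. This is the device of the orbifold metric, familiar from subhyperbolic dynamics (compare \cite{MS96}). The main point is Lemma~\ref{key}: for the right exponents, the iterates of the constant function are bounded above and below by the same quantity on all of $(0,1)$, along every sequence of maps. Hence a backward orbit lingering near $0$ leaves at each step with a definite probability. This gives the strict inequality in \eqref{AA}, and it also gives exponential mixing.

Several tools are borrowed. The combination of two seminorms in Proposition~\ref{contr} is in the spirit of \cite{HM}. The use of the implicit function theorem on a space of bounded families follows \cite{Rugh} and \cite{DFGV}. The dichotomy in Theorem~\ref{thmB} is the random counterpart of the one in \cite{MS96,MS00}. The mechanism of Theorem~\ref{thmC} is that of a transient renewal sequence, as in Hofbauer's potentials \cite{Hof} and in pinning models \cite{Gia}.

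\section{Basics of Regular Critically Finite Random Maps}

\subsection{The Setting}
Let $(\Om,\cF,m)$ be a complete probability space and let $\theta$ be an ergodic automorphism of it. Let $\cG$ be a finite family of non-degenerate closed subintervals of $I$ with disjoint interiors, and let $I_*$ be its union. We assume that $0$ and $1$ lie in different members $\Dl_0$ and $\Dl_1$. We regard $\cG$ as an alphabet and write the letters $\Dl_0,\Dl_1$ simply as $0,1$.

For each $\om$ let $T_\om:I_*\to I$ be continuous. Assume that its restriction to each $\Dl\in\cG$ is a $C^1$ homeomorphism onto $I$, which is $C^3$ with non-zero derivative in the interior of $\Dl$. Assume also that $\om\mapsto T_\om(x)$ is measurable for every $x$. Put $T(\om,x)=(\theta\om,T_\om(x))$ and $T^n_\om=T_{\theta^{n-1}\om}\circ\dots\circ T_\om$. For a word $w=w_1\dots w_n\in\cG^n$ put
\[
\vp_{\om,w}:=\vp_{\om,w_1}\circ\vp_{\theta\om,w_2}\circ\dots\circ\vp_{\theta^{n-1}\om,w_n}.
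\]
We omit the index $\om$ when the context determines it.

\begin{definition}\label{regular}
We call $T$ a \emph{regular critically finite random map} if there are $\kappa>1$, $A>1$ and numbers $\alpha_\Dl,\beta_\Dl\in(0,1]$, with $\alpha_0=\alpha_1=1$, such that the following hold for all $\om$.
\begin{itemize}
\item[(H1)] The Schwarzian derivative satisfies $S(T_\om)\le0$ in the interior of each $\Dl\in\cG$.
\item[(H2)] $T_\om(0)=T_\om(1)=0$ and $T_\om'(0)\ge\kappa$.
\item[(H3)] For all $\Dl\in\cG$ and $x\in(0,1)$,
\[
A^{-1}\le\frac{|\vp_{\om,\Dl}'(x)|}{x^{\alpha_\Dl-1}(1-x)^{\beta_\Dl-1}}\le A .
\]
\item[(H4)] $\vp_{\om,0^n}(1)\ge A^{-1}D_{\om,n}$ for all $n\ge1$, where $D_{\om,n}:=1/(T_\om^n)'(0)$.
\end{itemize}
\end{definition}

The set
\[
\cA:=\{\alpha_\Dl:\Dl\ne0,1\}\cup\{\beta_\Dl:\Dl\in\cG\}
\]
lists the reciprocals of the local orders at the preimages of $\{0,1\}$ in $(0,1)$. Thus $\min\cA=1/(1+\gamma_+)$, and $T$ is exceptional if and only if $1\notin\cA$.

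Until Section~\ref{sec:example} the map $T$ is regular, and $t$ ranges over a fixed but arbitrary bounded interval. The constants $c,C>0$ and $\rho\in(0,1)$, and those implicit in $\lesssim$ and $\asymp$, depend only on this interval, on $\cG$ and on the data in Definition~\ref{regular}. We allow ourselves to increase $\rho$ finitely many times.

\subsection{Examples}
Let $T$ satisfy (M1)--(M9) of \cite{AU}, with critical values independent of $\om$, as they are there. Then (H1) and (H2) hold, and so does (H3) on the expanding branches. On a critical branch, (H3) is the estimate of the inverse derivative in \cite[\S4.3]{AU}, with one exponent equal to $1/(1+\gamma_\Dl)$ and the other equal to $1$. Condition (H4) is one half of the estimate $\vp_{\om,0^n}(1)\asymp D_{\om,n}$ of the same subsection. By (M7) some branch has critical value $0$, and by (M3) its other endpoint is not critical. Hence $T$ is not exceptional.

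Such a map is regular if $\sup_\om\|T''_\om\|_\infty<\infty$ and $|T_\om'|$ is bounded away from zero at the non-critical endpoints. This is so, for instance, if only finitely many maps occur. Indeed, (M6) gives $|T_\om'(x)|\asymp|x-c_\Dl|^{\gamma_\Dl}$ in a uniform neighborhood of the critical point $c_\Dl$. The Minimum Principle \cite{dMvS} extends this to all of $\Dl$, and (H3) follows. Next, $(\vp_0')^{-1/2}$ is concave, as we recall below. So $\vp_0'$ and $\vp_0(x)/x$ are convex, and $\vp_0(x)/x\le\max\{1/\kappa,|\Dl_0|\}<1$. Taylor's formula gives $\vp_{\om,0}(x)/x\ge D_{\om,1}e^{-Cx}$. Multiplying these inequalities along the backward orbit of $1$ gives (H4).

The map $4x(1-x)$ is regular and exceptional. It has $\EP(t)=(1-t)\log2$ and $t_-=-1$.

\subsection{Distortion Properties}
Put $d(x):=x(1-x)$. For $g\in C^1((0,1))$ put $|g|_*:=\sup d\,|g'|$. This is the Lipschitz constant of $g$ for the hyperbolic metric $dx/d(x)$. The hyperbolic Lipschitz constant of $\vp_{\om,w}$ is
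\[
k_{\om,w}:=\sup_{0<x<1}\frac{d(x)|\vp_{\om,w}'(x)|}{d(\vp_{\om,w}(x))}.
\]
These numbers are submultiplicative under concatenation, and $|g\circ\vp_w|_*\le k_w|g|_*$. The next lemma is the usual form of the Koebe Principle \cite{dMvS}.

\begin{lemma}\label{koebe}
Let $\vp=\vp_{\om,w}$ and $\vp(I)=[a,b]$. Then $|\vp'|^{-1/2}$ is concave, and
\[
\big|\log|\vp'|\big|_*\le2,\qquad k_{\om,w}\le\frac{b-a}{(b-a)+a(1-b)}\le1 .
\]
\end{lemma}

\begin{proof}
The function $v=|\vp'|^{-1/2}$ satisfies $v''=-\frac12vS(\vp)\le0$. Since $v$ is positive and concave, $-1/(1-x)\le v'/v\le1/x$. This is the first inequality. Let $\ell\ge v$ be the tangent line of $v$ at $x$. Integrating $|\vp'|\ge\ell^{-2}$ over $[0,x]$ and $[x,1]$ gives
\[
\frac1{|\vp(x)-\vp(0)|}+\frac1{|\vp(1)-\vp(x)|}\le v(x)\Big(\frac{\ell(0)}x+\frac{\ell(1)}{1-x}\Big)=\frac1{d(x)|\vp'(x)|}.
\]
Write $\vp(x)=(1-y)a+yb$. Then $d(x)|\vp'(x)|\le(b-a)y(1-y)$, while $d(\vp(x))\ge b(1-a)y(1-y)$. Finally, $b(1-a)=(b-a)+a(1-b)$.
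\end{proof}

Let $\eta:=\min_{\Dl\in\cG}|\Dl|$, and put
\[
L:=(0,1-\eta],\qquad R:=[\eta,1),\qquad K:=[\eta A^{-2},1-\eta A^{-2}].
\]
Then $L\cup R=(0,1)$ and $1/2\in L\cap R$. By (H3) we have $|\vp_\Dl'|\ge1/A$, so that
\[
\dist(\vp_\Dl(x),\{0,1\})\ge\min\{\eta,x/A\}.
\]
This has the following consequences:
\begin{gather}
\vp_0((0,1))\subset L,\qquad \vp_\Dl((0,1))\subset R\ \ (\Dl\ne0),\qquad \vp_w(R)\subset K\ \ (|w|=1,2),\label{geom1}\\
d(\vp_w(x))\gtrsim A^{-|w|}d(x),\qquad d(\vp_w(x))\gtrsim A^{-i}\ \text{ if } w_i\ne0\text{ and }i\ge2.\label{geom2}
\end{gather}
By \eqref{geom1} and Lemma~\ref{koebe}, there is $\tau<1$ such that
\begin{equation}\label{tau}
k_w\le\tau\quad\text{whenever $w_i\ne0$ for some $i\ge2$.}
\end{equation}

The only use of (H4) is in the following lemma.

\begin{lemma}\label{fixed}
For $x\in L$ we have $\vp_{\om,0^n}'(x)\asymp D_{\om,n}$ and $\vp_{\om,0^n}(x)\asymp D_{\om,n}\,x$.
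\end{lemma}

\begin{proof}
Let $\psi=\vp_{\om,0^n}$ and $D=D_{\om,n}=\psi'(0)$. By concavity, $\psi'(x)^{-1/2}/(1-x)$ is non-decreasing. Hence
\[
\eta^2\psi'(1-\eta)\le\psi'(x)\le\eta^{-2}D\qquad(x\in L).
\]
By (H4), $\psi(1-\eta)\ge\vp_{\om,0^{n+1}}(1)\ge A^{-2}D$. For $\delta=\eta^2/(2A^2)$ we have $\psi(\delta)\le\frac12A^{-2}D$. So $\psi'\ge\frac12A^{-2}D$ at some point of $[\delta,1-\eta]$, and Lemma~\ref{koebe} gives $\psi'(1-\eta)\gtrsim D$. The second assertion follows by integration.
\end{proof}

In particular $\vp_{\om,0^n}(I)$ shrinks to $\{0\}$. So an orbit that stays in $I_*$ and never meets $0$ leaves $\Dl_0$ infinitely often.

\subsection{Two Facts from Ergodic Theory}

\begin{lemma}\label{cob}
Let $f$ preserve a probability measure and let $U$ be a finite measurable function. If the positive part of $U-U\circ f$ is integrable, then $U-U\circ f$ is integrable, with integral $0$.
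\end{lemma}

\begin{proof}
Let $U_N$ be the truncation of $U$ at $\pm N$. The positive and negative parts of $U_N-U_N\circ f$ have equal integrals, and they increase to those of $U-U\circ f$.
\end{proof}

We also use Kesten's theorem \cite{Kes}: if the Birkhoff sums of an integrable function over an ergodic system tend to $+\infty$ on a set of positive measure, then the function has positive integral.

\section{Estimates of Weighted Transfer Operators}

For functions $g$ on $(0,1)$ let
\[
\cL_{t,\om}g:=\sum_{\Dl\in\cG}|\vp_{\om,\Dl}'|^t\,g\circ\vp_{\om,\Dl}.
\]
A family of Radon measures is $t$--conformal exactly when $\nu_{\theta\om}(\cL_{t,\om}g)=\lm_\om\nu_\om(g)$ for all Borel $g\ge0$. Define
\[
s_0:=\min_{\alpha\in\cA}t\alpha,\qquad s_1:=\min_{\Dl\in\cG}t\beta_\Dl\ge s_0,\qquad V(x)=V_t(x):=x^{s_0-t}(1-x)^{s_1-t}.
\]
We study the operators $\hL_\om g:=V^{-1}\cL_{t,\om}(Vg)$. Their compositions $\hL^n_\om=\hL_{\theta^{n-1}\om}\cdots\hL_\om$ are given by
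\[
\hL_\om^ng=\sum_{w\in\cG^n}p_{\om,w}\;g\circ\vp_{\om,w},\qquad p_{\om,w}:=|\vp_{\om,w}'|^t\,\frac{V\circ\vp_{\om,w}}{V}.
\]
Put $u_n=u_{\om,n}:=\hL^n_\om\ind$ and $Z_n=Z_{\om,n}:=u_n(1/2)$. Lemma~\ref{koebe} gives
\begin{equation}\label{loglip}
|\log p_{\om,w}|_*\lesssim1,\qquad|\log u_{\om,n}|_*\lesssim1 .
\end{equation}
So on $K$ each of these functions is comparable to its value at $1/2$.

\begin{lemma}\label{onestep}
We have $p_\Dl\lesssim1$ on $(0,1)$ and $p_\Dl\asymp1$ on $K$. Moreover,
\[
\sum_{\Dl\ne0}p_\Dl\asymp1\ \text{ on }L,\qquad\sum_{\Dl\in\cG}p_\Dl\asymp1\ \text{ on }R,\qquad p_{\om,0^n}\asymp D_{\om,n}^{s_0}\ \text{ on }L .
\]
\end{lemma}

\begin{proof}
For $x\in L$ we have $\vp_0(x)\asymp x\asymp1-\vp_1(x)$, and $\vp_\Dl(x)\in K$ for $\Dl\ne0,1$. So (H3) gives
\[
p_0(x)\asymp1,\qquad p_1(x)\asymp x^{s_1-s_0},\qquad p_\Dl(x)\asymp x^{t\alpha_\Dl-s_0}\quad(\Dl\ne0,1).
\]
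For $x\in R$ all the points $\vp_\Dl(x)$ lie in $K$, and so $p_\Dl(x)\asymp(1-x)^{t\beta_\Dl-s_1}$. All these exponents are non-negative. On $L$ the exponent vanishes for some $\Dl\ne0$, and on $R$ it vanishes for some $\Dl$. The last assertion follows from Lemma~\ref{fixed}.
\end{proof}

\begin{lemma}\label{key}
We have $u_{\om,n}(x)\asymp Z_{\om,n}\asymp Z_{\om,n+1}$ for all $\om\in\Om$, $n\ge0$ and $x\in(0,1)$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $x\in R$. By \eqref{geom1}, \eqref{loglip} and Lemma~\ref{onestep},
\[
u_n(x)=\sum_\Dl p_\Dl(x)\,u_{n-1}(\vp_\Dl(x))\asymp Z_{n-1}.
\]
Taking $x=1/2$ gives $Z_n\asymp Z_{n-1}$. So $u_n\asymp Z_n$ on $R$, for all $n\ge0$. Now put
\[
r_j:=\sum_{\Dl\ne0}p_{\theta^{j-1}\om,\Dl}\;u_{j-1}\circ\vp_{\theta^{j-1}\om,\Dl}.
\]
The branches in this sum take values in $R$, so $r_j\asymp Z_{j-1}$ on $L$. Sort the words of length $n$ by the number $k$ of zeros with which they end. For $x\in L$ this gives
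\begin{align*}
u_n(x)&=p_{\om,0^n}(x)+\sum_{k=0}^{n-1}p_{\theta^{n-k}\om,0^k}(x)\;r_{n-k}\big(\vp_{\theta^{n-k}\om,0^k}(x)\big)\\
&\asymp D_{\om,n}^{s_0}+\sum_{k=0}^{n-1}D_{\theta^{n-k}\om,k}^{s_0}\,Z_{n-k-1}.
\end{align*}
The last expression does not depend on $x$, and $1/2\in L$.
\end{proof}

Fix $\om$. For $j\ge0$ and $w\in\cG^n$ define
\[
q^j_w:=p_{\theta^j\om,w}\,\frac{u_j\circ\vp_{\theta^j\om,w}}{u_{j+n}},\qquad Q^{j,n}g:=\sum_{w\in\cG^n}q^j_w\;g\circ\vp_{\theta^j\om,w}=\frac{\hL^n_{\theta^j\om}(u_jg)}{u_{j+n}}.
\]
Then $\sum_wq^j_w=1$, $|\log q_w^j|_*\lesssim1$ and $Q^{j,n+k}=Q^{j+n,k}Q^{j,n}$. So $q^j_w(x)$ is the probability that a Markov chain started at $x$ applies the branches $w_n,w_{n-1},\dots,w_1$, in this order. By Lemma~\ref{key}, the one-step probabilities satisfy $q^j_\Dl\asymp p_{\theta^j\om,\Dl}$.

\begin{lemma}\label{chain}
The following hold for all $j$, $n$ and all starting points $x\in(0,1)$.
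\begin{itemize}
\item[(a)] The probability that $k$ given consecutive letters of $w$ take prescribed values is at most $C\rho^k$.
\item[(b)] $\sum_{w\in\cG^n}q^j_w(x)\,k_{\theta^j\om,w}\le C\rho^n$.
\item[(c)] $Q^{j,2}\ind_K(x)\ge c$.
\end{itemize}
\end{lemma}

\begin{proof}
From a point of $L$ the chain applies the letter $0$ with probability at least $c$, and it applies a non-zero letter with probability at least $c$. From a point of $R$ it moves into $K$, where every letter has probability at least $c$. So from any point, every word of length $2$ has probability at most $1-c$. The Markov property gives (a).

Together with \eqref{tau}, this shows that $\sum_{w\in\cG^3}q^j_w(x)k_w\le1-c(1-\tau)$. Now (b) follows from the Markov property and the submultiplicativity of $k_w$.

A chain started in $R$ lies in $K$ after two steps. A chain started in $L$ enters $R$ in one step with probability at least $c$, and then enters $K$. This proves (c).
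\end{proof}

Applying (a) to the word $0^n$ and using Lemma~\ref{onestep}, we obtain
\begin{equation}\label{gap}
D_{\om,n}^{s_0}\lesssim\rho^nZ_{\om,n}.
\end{equation}

Let $B$ be the Banach algebra of $C^1$ functions on $(0,1)$ for which $\|g\|:=\sup(|g|+d|g'|)$ is finite. The operators $\hL_\om$ are uniformly bounded on $B$. For real $g$ put $\osc g:=\sup g-\inf g$.

\begin{proposition}\label{contr}
For all real $g\in B$ we have $\osc(Q^{j,n}g)+|Q^{j,n}g|_*\le C\rho^n\|g\|$.
\end{proposition}

\begin{proof}
Differentiate the sum defining $Q^{j,n}g$. Since $\sum_w(q^j_w)'=0$, Lemma~\ref{chain}(b) gives
\begin{equation}\label{LY}
|Q^{j,n}g|_*\le C\osc g+C\rho^n|g|_* .
\end{equation}
Now let $g\ge0$, $n\ge2$ and $y\in K$. We have $q^j_w(y)\ge c\,q^j_w(1/2)$ and $|g(\vp_w(y))-g(\vp_w(1/2))|\le Ck_w|g|_*$. Therefore
\[
Q^{j,n-2}g(y)\ge c\,Q^{j,n-2}g(1/2)-C\rho^n|g|_* .
\]
By Lemma~\ref{chain}(c), $Q^{j,n}g\ge c\inf_KQ^{j,n-2}g$ everywhere. For an arbitrary real $g$, apply these two bounds to $g-\inf g$ and to $\sup g-g$, and add the results. This gives
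\begin{equation}\label{doeblin}
\osc(Q^{j,n}g)\le(1-c)\osc g+C\rho^n|g|_* .
\end{equation}
With common constants $c$ and $C$ in \eqref{LY} and \eqref{doeblin}, put $N(g):=\osc g+\frac c{2C}|g|_*$. If $n_0$ is large enough, then $N(Q^{j,n_0}g)\le(1-c/2)N(g)$ for all $j$. Iterate this, and use \eqref{LY} for the remaining steps, of which there are fewer than $n_0$.
\end{proof}

\section{Existence and Uniqueness of Conformal Measures}\label{sec:conf}

We write $\lm^n_\om:=\lm_\om\lm_{\theta\om}\cdots\lm_{\theta^{n-1}\om}$, and $\lm_\om^{-n}$ for its reciprocal.

\begin{theorem}\label{RPF}
There are atomless probability measures $\hat\nu_\om$ on $(0,1)$, numbers $\lm_\om\asymp1$, and functions $\hat h_\om\asymp1$ with $\|\hat h_\om\|\lesssim1$, all measurable in $\om$, such that
\[
\hL_\om^*\hat\nu_{\theta\om}=\lm_\om\hat\nu_\om,\qquad\hL_\om\hat h_\om=\lm_\om\hat h_{\theta\om},\qquad\hat\nu_\om(\hat h_\om)=1 .
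\]
The operators $\cN^n_\om:=\lm_\om^{-n}\hL^n_\om$ satisfy
\begin{equation}\label{conv}
\|\cN^n_\om g-\hat\nu_\om(g)\hat h_{\theta^n\om}\|\le C\rho^n\|g\|\qquad(g\in B).
\end{equation}
In addition, $\lm_\om^n\asymp Z_{\om,n}$, $\hat\nu_\om(K)\ge c$, and
\begin{equation}\label{tail}
\hat\nu_\om\{d<cA^{-k}\}\le C\rho^k\qquad(k\ge1).
\end{equation}
\end{theorem}

\begin{proof}
Let $g\in B$ be real. Since $Q^{0,n+1}=Q^{n,1}Q^{0,n}$, the intervals $[\inf Q^{0,n}g,\sup Q^{0,n}g]$ are nested. By Proposition~\ref{contr} they shrink to a number $\hat\nu_\om(g)$, and
\begin{equation}\label{ratio}
\big\|\hL_\om^ng/u_{\om,n}-\hat\nu_\om(g)\big\|\le C\rho^n\|g\| .
\end{equation}
The functional $g\mapsto Q^{0,n}g(1/2)$ is the probability measure $\sum_wq^0_w(1/2)\,\delta_{\vp_w(1/2)}$. By \eqref{geom2}, the inequality $d(\vp_w(1/2))<cA^{-k}$ with $k\le n$ forces $w_2=\dots=w_k=0$. By Lemma~\ref{chain}(a), these measures satisfy \eqref{tail} for $k\le n$. They are therefore tight on $(0,1)$. So $\hat\nu_\om$ is a probability measure on $(0,1)$, and it satisfies \eqref{tail}.

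By \eqref{ratio}, $\hat\nu_{\theta\om}(\hL_\om g)$ is the limit of $\hL_\om^{n+1}g/u_{\theta\om,n}$. Dividing by the same expression for $g=\ind$, we get
\[
\hat\nu_{\theta\om}(\hL_\om g)=\lm_\om\hat\nu_\om(g),\qquad\text{where }\ \lm_\om:=\hat\nu_{\theta\om}(\hL_\om\ind)\asymp1 .
\]
This is an identity of finite measures, so it holds for all Borel $g\ge0$. Consequently $\lm_\om^n=\hat\nu_{\theta^n\om}(u_{\om,n})\asymp Z_{\om,n}$, and Lemma~\ref{chain}(c) gives $\hat\nu_\om(K)\ge c$. Also, $\hat\nu_\om$ is carried by the disjoint intervals $\vp_{\om,w}((0,1))$, $w\in\cG^n$. Each has measure $\lm_\om^{-n}\hat\nu_{\theta^n\om}(p_{\om,w})\le C\rho^n$, by Lemma~\ref{chain}(a). So there are no atoms.

We have $\cN_\om^n\ind\asymp1$ and $\|\cN^n_\om\ind\|\lesssim1$. So \eqref{ratio} gives $\|\cN_\om^ng\|\lesssim\rho^n\|g\|$ whenever $\hat\nu_\om(g)=0$. Apply this in the fiber $\theta^{-n}\om$ to $g=\cN_{\theta^{-n-1}\om}\ind-\ind$. It shows that $\cN^n_{\theta^{-n}\om}\ind$ is a Cauchy sequence in $B$. Its limit $\hat h_\om$ has the stated properties. Applying the same bound to $g-\hat\nu_\om(g)\hat h_\om$ gives \eqref{conv}. All the objects are pointwise limits of expressions that are measurable in $\om$.
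\end{proof}

The measures $\nu_{t,\om}:=V^{-1}\hat\nu_\om$ form a $t$--conformal random Radon measure $\nu_t$, carried by $\cJ(T)$. We define
\[
\EP(t):=\int_\Om\log\lm_\om\,dm(\om).
\]
Take logarithms in \eqref{gap}, integrate, divide by $n$, and let $n\to\infty$. The result is
\begin{equation}\label{gapP}
\EP(t)\ge-s_0\chi_0+\log(1/\rho)>-s_0\chi_0 .
\end{equation}
If $t\ge0$, or if $T$ is not exceptional, then $s_0\le t$, and hence $\EP(t)>-t\chi_0$.

\begin{proposition}\label{unique}
If $\nu'$ is a $t$--conformal random Radon measure on $(0,1)$, then $\nu'_\om$ is a multiple of $\nu_{t,\om}$ for $m$--a.e.\ $\om$.
\end{proposition}

\begin{proof}
Put $\xi_n:=V\nu'_{\theta^n\om}$. For a.e.\ $\om$ and all $n\ge0$, the measure $\hL^*_{\theta^n\om}\xi_{n+1}$ is a positive multiple of $\xi_n$. By Lemmas~\ref{key} and~\ref{chain}(c), $\hL^2_{\theta^n\om}\ind_K\gtrsim1$. Since $\xi_n(K)<\infty$, the measures $\xi_{n+2}$ are finite. As $\hL_\om^2\ind$ is bounded, $\xi_0$ is finite too. For $g\in B$, formula \eqref{ratio} now gives
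\[
\frac{\xi_0(g)}{\xi_0(\ind)}=\frac{\xi_n(\hL_\om^ng)}{\xi_n(u_{\om,n})}\longrightarrow\hat\nu_\om(g).\qedhere
\]
\end{proof}

\begin{proposition}\label{finite}
If $\EP(t)>-t\chi_0$, then $\nu_{t,\om}$ is finite for a.e.\ $\om$, and the logarithm of the eigenvalue of the normalized measure has integral $\EP(t)$. If $\EP(t)\le-t\chi_0$, then $\nu_{t,\om}$ is infinite for a.e.\ $\om$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_t$, and let $M_\om$ be the total mass of $\nu_\om$. Then $M_\om\ge\nu_\om(K)\asymp1$. The letters $\Dl\ne0,1$ lie in $K$, the branches $\vp_0,\vp_1$ map $R$ into $K$, and their derivatives are comparable to $1$ on $L$. Hence
\begin{equation}\label{mass}
M_\om\lesssim1+\nu_{\theta\om}(\Dl_0).
\end{equation}
Let $F_\om:=\vp_{\om,0}\big(\bigcup_{\Dl\ne0}\Dl\big)\subset K\cap L$. Since $\hat\nu_\om(F_\om)\ge\lm_\om^{-2}\hat\nu_{\theta^2\om}(p_{\om,01}\ind_K)$, we have $\nu_\om(F_\om)\asymp1$. Up to a null set, $\Dl_0$ is the disjoint union of the sets $\vp_{\om,0^k}(F_{\theta^k\om})$, $k\ge0$. Lemma~\ref{fixed} thus gives
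\[
\nu_\om(\Dl_0)\asymp\sum_{k\ge0}\lm_\om^{-k}D_{\om,k}^t=\sum_{k\ge0}e^{-S_k(\om)} .
\]
Here $S_k$ is the Birkhoff sum of $\log\lm_\om+t\log T_\om'(0)$, a bounded function with integral $\EP(t)+t\chi_0$. If this integral is positive, the series converges a.e.\ by Birkhoff's theorem. Otherwise it diverges a.e.\ by Kesten's theorem.

In the finite case the normalized measure has eigenvalue $\lm_\om M_\om/M_{\theta\om}$. By \eqref{mass}, $M_\om/M_{\theta\om}\lesssim1$, and Lemma~\ref{cob} gives the assertion about the integral.
\end{proof}

It remains to rule out conformal measures that charge the postcritical set.

\begin{lemma}\label{noatoms}
Suppose that $t\ge0$ or that $T$ is not exceptional. Then every $t$--conformal random probability measure $\nu'$ on $\cJ(T)$ satisfies $\nu'_\om(\{0,1\})=0$ for a.e.\ $\om$.
\end{lemma}

\begin{proof}
Let $\lm'$ be the eigenvalue of $\nu'$, and let $a_\om:=\nu'_\om(\{0\})$. Since $\nu'_\om(\{1\})$ is a finite multiple of $a_{\theta\om}$, it suffices to show that $a=0$ a.e. By the definition of $s_0$ we can choose a word $e$ of one of two forms: $e=\Dl$ with $\Dl\ne0,1$ and $t\alpha_\Dl=s_0$, or $e=\Dl1$ with $t\beta_\Dl=s_0$. Then $\vp_e(0)\in K$, and $|\vp_e'(x)|^t\asymp x^{s_0-t}$ near $0$.

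We have $s_0\le t$. If $s_0<t$, then $|\vp_e'(0)|^t=\infty$, and \eqref{conf} forces $a=0$ a.e. Suppose that $s_0=t$. Then $V\le1$ and $|\vp'_e(0)|^t\asymp1$. Let $N=n+|e|$. The points $\vp_{\om,we}(0)$, $w\in\cG^n$, are distinct, so
\[
1\ge(\lm')^{-N}_\om a_{\theta^N\om}\sum_{w\in\cG^n}|\vp_{\om,we}'(0)|^t\gtrsim(\lm')_\om^{-N}a_{\theta^N\om}Z_{\om,n}.
\]
On the other hand, $a_\om=(\lm')_\om^{-N}D_{\om,N}^t\,a_{\theta^N\om}$. By \eqref{gap} we get $a_\om\lesssim D_{\om,N}^t/Z_{\om,n}\lesssim\rho^n$ for all $n$.
\end{proof}

By \eqref{conf}, such a measure $\nu'$ also vanishes on the endpoints of the members of $\cG$, so Proposition~\ref{unique} applies to it. This completes the proof of items (1) and (2) of Theorem~\ref{thmA}.

\section{Invariant Measures and Decay of Correlations}

Define $\mu_{t,\om}:=\hat h_\om\hat\nu_\om=V\hat h_\om\,\nu_{t,\om}$. This probability measure is equivalent to $\nu_{t,\om}$.

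\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
Conformality gives
\[
\mu_{t,\om}\big((F\circ T_\om^n)\,g\big)=\hat\nu_{\theta^n\om}\big(F\cdot\cN_\om^n(g\hat h_\om)\big).
\]
Taking $g=\ind$ shows that $\mu_t$ is invariant. Since $\hat h\asymp1$, formula \eqref{conv} yields
\begin{equation}\label{decay}
\big|\mu_{t,\om}\big((F\circ T_\om^n)\,g\big)-\mu_{t,\theta^n\om}(F)\mu_{t,\om}(g)\big|\le C\rho^n\|F\|_{L^1(\mu_{t,\theta^n\om})}\|g\|
\end{equation}
for $g\in B$. If $g$ is H\"older with exponent $\sigma$, mollification gives $g_\delta\in B$ with $\sup|g-g_\delta|\lesssim\delta^\sigma\|g\|_{C^\sigma}$ and $\|g_\delta\|\lesssim\delta^{\sigma-1}\|g\|_{C^\sigma}$. The choice $\delta=\rho^n$ gives the bound claimed.

Let $E$ be a measurable set with $T^{-1}(E)=E$. The function $\om\mapsto\mu_{t,\om}(E_\om)$ is $\theta$--invariant, so it equals $\mu_t(E)$ a.e. Take $F=\ind_{E_{\theta^n\om}}$ in \eqref{decay} and let $n\to\infty$. We get $\mu_{t,\om}(\ind_{E_\om}g)=\mu_t(E)\mu_{t,\om}(g)$ for all $g\in B$. So $\ind_E$ is a.e.\ constant, and $\mu_t$ is ergodic. Any invariant probability measure that is absolutely continuous with respect to an ergodic one coincides with it.
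\end{proof}

\section{Expected Pressure}

\subsection{Every Non-Negative Parameter Is Admissible}
We recall the truncated systems of \cite{AU}. The set $\cJ_\om^{(k)}(T)$ consists of those $x\in\cJ_\om(T)$ for which $T_\om^n(x)\ge\vp_{\theta^n\om,0^k}(1)$ for all $n\ge0$. Restrict the sum defining $\cL_{t,\om}$ to the preimages lying in $\cJ^{(k)}_\om(T)$. Let $\nu_k$ be any random probability measure on $\cJ^{(k)}(T)$ that is an eigenmeasure of the dual operators, with eigenvalues $\lm_{k,\om}$. Then $\EP_k(t):=\int\log\lm_{k,\om}\,dm$.

\begin{proof}[Proof of Theorem~\ref{thmA}(5)]
All the sets $\cJ_\om^{(k)}(T)$ lie in one compact set $K_k\subset(0,1)$, on which $V$ is bounded above and below. So, with constants depending on $k$,
\begin{equation}\label{trunc}
\lm_{k,\om}^n\asymp Z_{\om,n}\int\sum_{w\in\cG^n:\ \vp_{\om,w}(x)\in\cJ_\om^{(k)}(T)}q^0_w(x)\;d\nu_{k,\theta^n\om}(x).
\end{equation}
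The sum is at most $1$, whence $\EP_k(t)\le\EP(t)$.

Let $k\ge2l$, where $l$ is so large that $C\rho^l<1$, and let $n=Nl+1$. Consider the words whose last letter is $1$ and in which none of the $N$ preceding blocks of length $l$ equals $0^l$. Such a word has no $k$ consecutive zeros. So each point $T_\om^i(\vp_{\om,w}(x))$ with $i<n$ lies in a set $\vp_{\theta^i\om,0^r}(\Dl)$ with $r<k$ and $\Dl\ne0$. It is therefore at least $\vp_{\theta^i\om,0^k}(1)$, and $w$ occurs in the sum in \eqref{trunc}. By Lemma~\ref{chain}(a) and the Markov property, these words have total probability at least $c_k(1-C\rho^l)^N$, with $c_k>0$. Consequently
\[
\EP(t)+l^{-1}\log(1-C\rho^l)\le\EP_k(t)\le\EP(t),
\]
and $\EP_k(t)\to\EP(t)$. For $t\ge0$ we have $s_0=t/(1+\gamma_+)$, so \eqref{gapP} is the inequality required in \eqref{AA}.
\end{proof}

\subsection{Real Analyticity}
The weight $V_t$ changes with $t$, so we need a slightly larger space than $B$. Fix $\ep\in(0,1)$ with $A^{2\ep}\rho<1$. By \eqref{tail},
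\begin{equation}\label{moment}
\hat\nu_\om(d^{-2\ep})\lesssim1 .
\end{equation}
Let $B_\ep$ be the Banach space of complex $C^1$ functions on $(0,1)$ for which $\|g\|_\ep:=\sup d^\ep(|g|+d|g'|)$ is finite.

\begin{lemma}\label{weighted}
Put $\rho_1:=A^\ep\rho<1$. If $g\in B_\ep$ and $\hat\nu_\om(g)=0$, then $\|\cN_\om^{2n}g\|_\ep\lesssim\rho_1^n\|g\|_\ep$.
\end{lemma}

\begin{proof}
Let $g\in B_\ep$ be arbitrary for the moment. Let $G_w:=\lm_\om^{-n}p_w\,g\circ\vp_w$ be a term of $\cN^n_\om g$. By \eqref{loglip} and Lemma~\ref{koebe},
\[
|G_w|+d|G_w'|\lesssim q_w^0\,(d\circ\vp_w)^{-\ep}\|g\|_\ep .
\]
Write $\cN_\om^ng=g_1+g_2$, where $g_2$ collects the words with $w_2=\dots=w_n=0$. Sort the other words by the least $i\ge2$ with $w_i\ne0$. Then \eqref{geom2} and Lemma~\ref{chain}(a) give
\[
\|g_1\|\lesssim\sum_{i\ge2}\rho^iA^{\ep i}\|g\|_\ep\lesssim\|g\|_\ep,\qquad\|g_2\|_\ep\lesssim\rho_1^n\|g\|_\ep .
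\]
In particular the operators $\cN^n_\om$ are uniformly bounded on $B_\ep$.

Now let $\hat\nu_\om(g)=0$. By \eqref{moment}, $|\hat\nu_{\theta^n\om}(g_1)|=|\hat\nu_{\theta^n\om}(g_2)|\lesssim\rho_1^n\|g\|_\ep$. Apply $\cN^n_{\theta^n\om}$ to $g_1+g_2$, using \eqref{conv} for $g_1$ and uniform boundedness for $g_2$.
\end{proof}

\begin{theorem}\label{analytic}
The function $\EP$ is real analytic on $\RR$.
\end{theorem}

\begin{proof}
Fix $t_0$ in the interior of our interval of parameters. The objects $p,\hat\nu,\hat h,\lm,\cN$ refer to $t_0$, unless they carry the index $t$. For complex $z$ with $|z-t_0|<\ep$ put
\[
\cK_{z,\om}g:=\sum_{\Dl\in\cG}p_{\om,\Dl}\,|\vp_{\om,\Dl}'|^{z-t_0}\,g\circ\vp_{\om,\Dl}=V_{t_0}^{-1}\cL_{z,\om}(V_{t_0}g).
\]
If $\Dl\in\{0,1\}$ and $x\in L$, then $|\vp_\Dl'(x)|\asymp1$ and $d(\vp_\Dl(x))\asymp d(x)$. In all other cases $\vp_\Dl(x)\in K$ and $1\lesssim|\vp'_\Dl(x)|\lesssim1/d(x)$. So we always have
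\[
\big||\vp_\Dl'|^{z-t_0}\big|\,(d\circ\vp_\Dl)^{-\ep}\lesssim d^{-\ep}.
\]
With Lemma~\ref{koebe}, this shows that the operators $\cK_{z,\om}$ are bounded on $B_\ep$, uniformly in $z$ and $\om$. The function $\cK_{z,\om}g(x)$ and its $x$--derivative are holomorphic in $z$. By Cauchy's estimates, the Taylor series of $z\mapsto\cK_{z,\om}$ at $t_0$ converges in operator norm, uniformly in $\om$.

Let $\mathfrak B$ be the space of bounded families $g=(g_\om)_{\om\in\Om}$ in $B_\ep$ such that $\om\mapsto g_\om(x)$ is measurable for each $x$, and $\hat\nu_\om(g_\om)=0$ for each $\om$. It is a Banach space under the norm $\sup_\om\|g_\om\|_\ep$. Define
\[
\ell_\om(z,g):=\hat\nu_{\theta\om}\big(\cK_{z,\om}(\hat h_\om+g_\om)\big),\qquad
\Phi(z,g)_{\theta\om}:=\frac{\cK_{z,\om}(\hat h_\om+g_\om)}{\ell_\om(z,g)}-\hat h_{\theta\om}.
\]
Since $\ell_\om(t_0,g)=\lm_\om\asymp1$, the map $\Phi$ is holomorphic near $(t_0,0)$, with values in $\mathfrak B$. Moreover $\Phi(t_0,g)_{\theta\om}=\cN_\om g_\om$. This is a linear map of $g$, and its spectral radius is less than $1$ by Lemma~\ref{weighted}. The implicit function theorem gives a holomorphic map $z\mapsto g(z)\in\mathfrak B$ with $g(t_0)=0$ and $\Phi(z,g(z))=g(z)$. Write $\ell_\om(z):=\ell_\om(z,g(z))$. Then $z\mapsto\int\log\ell_\om(z)\,dm$ is holomorphic near $t_0$.

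Let $t$ be real and close to $t_0$, and put $f_\om:=V_{t_0}(\hat h_\om+g_\om(t))$. Then $\cL_{t,\om}f_\om=\ell_\om(t)f_{\theta\om}$. The exponents of $V_t$ are $1$--Lipschitz in $t$, so $V_{t_0}/V_t\le d^{-\ep}$. By \eqref{moment} for the parameter $t$,
\[
|\nu_{t,\om}(V_{t_0}g_\om(t))|\lesssim\|g_\om(t)\|_\ep,\qquad 1\lesssim\hat\nu_{t,\om}(K)\lesssim\nu_{t,\om}(V_{t_0}\hat h_\om)\lesssim1 .
\]
Hence $|\nu_{t,\om}(f_\om)|\asymp1$ when $t$ is close enough to $t_0$. Conformality gives
\[
\lm_{t,\om}\,\nu_{t,\om}(f_\om)=\ell_\om(t)\,\nu_{t,\theta\om}(f_{\theta\om}).
\]
Taking logarithms of absolute values and integrating, we find that $\EP(t)=\operatorname{Re}\int\log\ell_\om(t)\,dm$.
\end{proof}

\section{Equilibrium States and Phase Transitions}

We use the relative Kolmogorov--Sinai theorem \cite{Bog,KL} in the following form. If $\xi$ is a finite partition and $\cF\vee\bigvee_{j\ge0}T^{-j}\xi$ is the whole $\sigma$--algebra modulo $\mu$, then
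\[
h_\mu=H_\mu\Big(\xi\ \Big|\ \cF\vee\bigvee_{j\ge1}T^{-j}\xi\Big).
\]

\begin{proposition}\label{VP}
Let $t\in\RR$ and $\mu\in M_m^{1,0}(T)$. Then $\chi_\mu$ is finite and $h_\mu-t\chi_\mu\le\EP(t)$. Equality holds if and only if $\mu=\mu_t$.
\end{proposition}

\begin{proof}
Almost every orbit avoids $\{0,1\}$, and hence avoids the endpoints of the members of $\cG$. For $y$ in the interior of $\Dl$ put $\pi_t(\om,y):=\log p_{\om,\Dl}(T_\om(y))$ and $U_t(\om,y):=\log V_t(y)$. Then
\[
U_t-U_t\circ T=\pi_t+t\log|T'|,\qquad\pi_t\le C,\qquad\log|T'|\le\log A .
\]
For $t=1$, Lemma~\ref{cob} shows that $U_1-U_1\circ T$ is integrable. Since $\log|T'|\ge U_1-U_1\circ T-C$, so is $\log|T'|$. Lemma~\ref{cob} now applies for every $t$, and it gives $\int\pi_t\,d\mu=-t\chi_\mu$.

The partition $\xi=\{\Om\times\Dl:\Dl\in\cG\}$ generates in the sense above. Indeed, the itinerary of almost every point has infinitely many non-zero letters. By \eqref{geom1} and \eqref{tau}, the hyperbolic diameters of its cylinders therefore tend to $0$. Define $J_{\om,\Dl}$ by
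\[
\mu_\om(\vp_{\om,\Dl}(E))=\int_EJ_{\om,\Dl}\,d\mu_{\theta\om}.
\]
These are the conditional probabilities of $\xi$ given the image under $T$. Thus
\[
h_\mu=-\iint\sum_\Dl J_{\om,\Dl}\log J_{\om,\Dl}\;d\mu_{\theta\om}\,dm .
\]
Put $G_{\om,\Dl}:=p_{\om,\Dl}\,(\hat h_\om\circ\vp_{\om,\Dl})/(\lm_\om\hat h_{\theta\om})$. These functions are positive, and their sum over $\Dl$ is $1$. Since $\log\hat h$ is bounded and $\mu$ is invariant,
\[
\iint\sum_\Dl J_{\om,\Dl}\log G_{\om,\Dl}\;d\mu_{\theta\om}\,dm=\int\pi_t\,d\mu-\EP(t)=-t\chi_\mu-\EP(t).
\]
Therefore
\[
h_\mu-t\chi_\mu-\EP(t)=-\iint\sum_\Dl J_{\om,\Dl}\log\frac{J_{\om,\Dl}}{G_{\om,\Dl}}\;d\mu_{\theta\om}\,dm\le0,
\]
with equality if and only if $J=G$ a.e. This is the case for $\mu_t$. Conversely, if $J=G$ a.e., then for a.e.\ $\om$ and all $g\in B$,
\[
\mu_\om(g)=\mu_{\theta^n\om}\big(\cN_\om^n(g\hat h_\om)/\hat h_{\theta^n\om}\big).
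\]
By \eqref{conv} the right side tends to $\mu_{t,\om}(g)$.
\end{proof}

The next corollary, together with Theorem~\ref{analytic}, completes the proof of Theorem~\ref{thmA}.

\begin{corollary}\label{deriv}
The function $\EP$ is convex, and $\EP'(t)=-\chi_{\mu_t}<0$ for all $t$. Its only zero lies in $(0,1]$.
\end{corollary}

\begin{proof}
By Proposition~\ref{VP}, $\EP$ is a supremum of affine functions, and the one given by $\mu_t$ touches it at $t$. This gives convexity and the formula for $\EP'$.

For $t=1$ the weight $V$ is Lebesgue integrable, and
\[
\lm_\om^n\int_0^1V\,dx\asymp\int_0^1\cL^n_{1,\om}V\,dx\le\int_0^1V\,dx .
\]
So $\EP(1)\le0$, and Proposition~\ref{VP} gives $\chi_{\mu_t}\ge h_{\mu_t}$ for every $t$. The entropy $h_{\mu_t}$ is positive because $0<G_{\om,\Dl}<1$. Finally, $\EP(0)=\log\#\cG>0$.
\end{proof}

For the maps of \cite{AU}, Theorem~\ref{thmA}(5) shows that this zero is their number $b_T$.

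\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mu\in M^1_m(T)$. The set $\Om\times\{0\}$ is forward invariant, so its preimage differs from it by a $\mu$--null set. Hence $\mu(\Om\times\{1\})=0$, and the restriction of $\mu$ to $\Om\times\{0\}$ is invariant. By ergodicity of $\theta$, this restriction is a multiple of $m\times\delta_0$. So $\mu$ is a convex combination of $m\times\delta_0$ and a member of $M^{1,0}_m(T)$. The measure $m\times\delta_0$ has fiber entropy $0$ and exponent $\chi_0$, and both quantities are affine in the measure. Proposition~\ref{VP} now gives the formula for the supremum.

Put $\psi(t):=\EP(t)+t\chi_0$. The same argument shows that the only equilibrium state is $\mu_t$ if $\psi(t)>0$, and $m\times\delta_0$ if $\psi(t)<0$. If $\psi(t)=0$, the equilibrium states are their convex combinations. By Proposition~\ref{finite}, $\nu_t$ is finite exactly when $\psi(t)>0$. It remains to find the sign of $\psi$.

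By \eqref{gapP}, $\psi>0$ on $[0,\infty)$, and $\psi>0$ on all of $\RR$ if $T$ is not exceptional. For $t<0$, Proposition~\ref{VP} gives
\[
|t|(\chi_+-\chi_0)\le\psi(t)\le\log\#\cG+|t|(\chi_+-\chi_0).
\]
Also $\psi'(t)=\chi_0-\chi_{\mu_t}\ge\chi_0-\chi_+$. If $\chi_+>\chi_0$, then $\psi>0$ everywhere. If $\chi_+=\chi_0$, then $\psi$ is non-negative and non-decreasing. A zero would make it vanish on a half-line, and by analyticity everywhere, which is false. So again $\psi>0$. If $\chi_+<\chi_0$, then $\psi'>0$ and $\psi(t)\to-\infty$ as $t\to-\infty$. So $\psi$ has exactly one zero $t_-<0$, and $\psi'(t_-)>0$. This last case cannot occur for a non-exceptional map.
\end{proof}

\section{A Map Without Conformal Measures at Large Parameters}\label{sec:example}

In this section we prove Theorem~\ref{thmC}. The idea is to make long stays near $0$ less expanding than concatenations of short ones.

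\subsection{The Construction}
Let $\Om$ be the group of $2$--adic integers with its Haar measure, and let $\theta\om=\om+1$. Let $\ord(\om)$ be the $2$--adic valuation, with the convention $\ord(0)=0$. Put
\[
\ep_\om:=10^{-4^{\ord(\om)}},\qquad\delta_\om:=(2/3)^{\ord(\om)},\qquad\sigma_\om(x):=\frac{\ep_\om}{x+\ep_\om},\qquad a:=\frac1{100}.
\]
The family $\cG$ consists of $\Dl_0=[0,a]$, $\Dl_1=[1-a,1]$ and $\Dl_2=[\frac12,\frac12+a]$. For $y\in[0,1]$ let
\[
T_\om(1-ay):=\tfrac12y(1+y),\qquad T_\om(\tfrac12+ay):=\tfrac12y^2(1+y).
\]
On $\Dl_0$ we define $T_\om$ through its inverse:
\[
\vp_{\om,0}(x):=x\,r_\om(x),\qquad r_\om(x):=a\,\frac{1+\delta_\om\sigma_\om(x)}{1+\delta_\om\sigma_\om(1)} .
\]
The function $r_\om$ is decreasing, with values in $[a,2a]$. The derivative $\vp_{\om,0}'$ is a constant multiple of $1+\delta_\om\sigma_\om^2$ and has values in $[a/2,2a]$. So $\vp_{\om,0}$ is concave, and
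\[
S(\vp_{\om,0})=\frac{6\delta_\om\sigma_\om^2}{(x+\ep_\om)^2(1+\delta_\om\sigma_\om^2)^2}>0 .
\]
The other two branches of $T_\om$ are polynomials with negative Schwarzian derivative. We have $|T_\om'|\ge50$ on $\Dl_0\cup\Dl_1$, and $|T'_\om|$ is uniformly bounded. The only critical point is $1/2$; it is quadratic, with critical value $0$. Thus (H1)--(H3) hold, and (M1)--(M9) of \cite{AU} hold with $\kappa=50$, $s=a$, $\gamma_{\Dl_2}=1$ and a large $A$. Direct computation also gives
\begin{equation}\label{exbr}
|\vp_1'(z)|,\ \vp_2'(z)\le2az^{-1/2},\qquad\vp_2'(z)\gtrsim z^{-1/2}\qquad(0<z\le1).
\end{equation}

\subsection{The Estimates}
Put $b_{\om,n}:=\vp_{\om,0^n}(1)$, so that $10^{-2n}\le b_{\om,n}\le10^{-n}$. Put also $E:=(\Dl_1\cup\Dl_2)\setminus\{1\}\subset[1/2,1)$.

\begin{lemma}\label{ex1}
There is $\Sigma\ge1$ such that, for all $t\ge1$, $\om\in\Om$ and $M\ge2$, the numbers $f_{\om,n}:=b_{\om,n}^{t/2}$ satisfy
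\[
\sum_{j=1}^{M-1}f_{\om,j}\,f_{\theta^j\om,M-j}\le\Sigma f_{\om,M}.
\]
\end{lemma}

\begin{proof}
For $0\le i<j$ put $x_i:=b_{\theta^{i+1}\om,j-1-i}$ and $y_i:=b_{\theta^{i+1}\om,M-1-i}\le x_i$. Then
\[
\frac{b_{\om,j}\,b_{\theta^j\om,M-j}}{b_{\om,M}}=\prod_{i=0}^{j-1}\frac{r_{\theta^i\om}(x_i)}{r_{\theta^i\om}(y_i)},
\]
and each factor is at most $1$. Let $n=\min\{j,M-j\}$, and suppose that $4^v\le n<4^{v+1}$ with $v\ge2$. Among the $4^v/2$ largest indices $i<j$, exactly $2^{v-2}$ have $\ord(\theta^i\om)=v$. For each of these,
\[
y_i\le10^{-n}\le\ep_{\theta^i\om},\qquad x_i\ge10^{-(4^v-2)}=100\,\ep_{\theta^i\om}.
\]
With $\delta=(2/3)^v$, the corresponding factor is at most $(1+\delta/101)/(1+\delta/2)\le1-\delta/4$. So the product is at most $\zeta(n):=\exp(-(4/3)^v/16)$. Put $\zeta(n):=1$ for $n<16$. The number $\Sigma:=2\sum_{n\ge1}\zeta(n)^{1/2}$ is finite and has the required property.
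\end{proof}

\begin{lemma}\label{ex2}
There is $t_0\ge1$ such that, for all $t\ge t_0$, $\om\in\Om$, $M\ge1$ and $x\in E$,
\[
\cL^M_{t,\om}\ind(x)\le C_t\,b_{\om,M}^{t/2}\le C_t'\,|\vp_{\om,20^{M-1}}'(x)|^t ,
\]
where $C_t$ and $C'_t$ depend only on $t$.
\end{lemma}

\begin{proof}
Let $y\in E$ and $e\in\{1,2\}$. By concavity, $\vp_{\om,0^n}'(y)\le2\vp_{\om,0^n}(y)\le2b_{\om,n}^{1/2}$. Using \eqref{exbr} and $b_{\om,n}\ge a\,b_{\theta\om,n-1}$, we also get
\[
|\vp_{\om,e0^{n-1}}'(y)|\le4a\,b_{\theta\om,n-1}^{1/2}\le\tfrac25\,b_{\om,n}^{1/2}.
\]
Every word of length $M$ is uniquely of the form $0^{n_0}\,e_10^{n_1-1}\cdots e_k0^{n_k-1}$, with $n_0,k\ge0$ and $e_i\in\{1,2\}$. In the chain rule at $x\in E$, every one of these blocks is differentiated at a point of $E$. By Lemma~\ref{ex1} and induction, the sum of the products of the numbers $f$ over all ways of cutting $M$ into $k$ positive parts is at most $\Sigma^{k-1}f_{\om,M}$. Choose $t_0\ge1$ with $2(2/5)^{t_0}\Sigma\le1/2$. For $t\ge t_0$ we obtain
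\[
\cL^M_{t,\om}\ind(x)\le\Big(2^t+(1+2^t)\sum_{k\ge1}\big(2(2/5)^t\Sigma\big)^k\Big)f_{\om,M}\le(1+2^{t+1})f_{\om,M}.
\]

For the second inequality, observe that
\[
\frac{x\vp_{\om,0}'(x)}{\vp_{\om,0}(x)}\ge1-\delta_\om\sigma_\om(1-\sigma_\om)\ge\exp\Big(-2\delta_\om\min\Big\{\frac x{\ep_\om},\frac{\ep_\om}x\Big\}\Big).
\]
Along a backward orbit under the branches $\vp_0$, the point decreases by a factor of at least $50$ at each step. So the minima above, summed over the steps at which $\ord$ has a given value $v$, total at most $3$. Since $\sum_v(2/3)^v=3$, the map $\psi=\vp_{\theta\om,0^{M-1}}$ satisfies $x\psi'(x)\ge e^{-18}\psi(x)$. By concavity, $\psi(x)\ge\psi(1)/2$ on $E$. With \eqref{exbr} this gives
\[
|\vp_{\om,20^{M-1}}'(x)|\gtrsim\psi(x)^{1/2}\gtrsim b_{\theta\om,M-1}^{1/2}\ge b_{\om,M}^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $t\ge t_0$, and suppose that $\nu$ is $t$--conformal. Since $\vp_2'(0)=\infty$, formula \eqref{conf} excludes mass at $0$, and hence at $1$. So we may regard $\nu$ as a conformal Radon measure on $(0,1)$. Almost every orbit then stays in $I_*\setminus\{0,1\}$, and so it visits $E$ infinitely often. By Lemma~\ref{ex2}, for a.e.\ $\om$ and every $N\ge1$,
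\[
\nu_\om((0,1))\le\sum_{M\ge N}\lm_\om^{-M}\int_E\cL_{t,\om}^M\ind\,d\nu_{\theta^M\om}\le C_t'\sum_{M\ge N}\nu_\om\big(\vp_{\om,20^{M-1}}(E)\big).
\]
The sets on the right are disjoint subsets of the compact interval $\Dl_2\subset(0,1)$. So the right side tends to $0$ as $N\to\infty$. Thus $\nu_\om=0$, which is a contradiction.

Next, the sets $\cJ^{(k)}_\om(T)$ lie in a fixed compact subset of $(0,1)$. Lemma~\ref{koebe}, which does not use (H4), and Lemma~\ref{ex2} give
\[
\lm_{k,\om}^n\lesssim\cL_{t,\om}^n\ind(1/2)\lesssim b_{\om,n}^{t/2}\le D_{\om,n}^{t/2}.
\]
The constants depend on $k$ and $t$, and the last step uses concavity. Hence $\EP_k(t)\le-t\chi_0/2$ for all $k$. Since $\gamma_+=1$, this means that $t\notin AA(T)$. Finally, (H4) must fail, for otherwise Theorem~\ref{thmA} would apply.
\end{proof}

\begin{thebibliography}{AFGV}

\bibitem[AFGV]{AFGV} J. Atnip, G. Froyland, C. Gonz\'alez-Tokman, S. Vaienti, \emph{Thermodynamic formalism for random weighted covering systems}, Comm. Math. Phys. 386 (2021); arXiv:2002.11421.

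\bibitem[AU]{AU} J. Atnip, M. Urba\'nski, \emph{Critically finite random maps of an interval}, Discrete Contin. Dyn. Syst. 40 (2020); arXiv:1810.05013. Section numbers refer to the arXiv version.

\bibitem[Bo]{Bog} T. Bogensch\"utz, \emph{Entropy, pressure, and a variational principle for random dynamical systems}, Random Comput. Dynam. 1 (1992/93), 99--116.

\bibitem[DFGV]{DFGV} D. Dragi\v cevi\'c, G. Froyland, C. Gonz\'alez-Tokman, S. Vaienti, \emph{A spectral approach for quenched limit theorems for random expanding dynamical systems}, Comm. Math. Phys. 360 (2018), 1121--1187.

\bibitem[Gi]{Gia} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem[HM]{HM} M. Hairer, J. Mattingly, \emph{Yet another look at Harris' ergodic theorem for Markov chains}, Progr. Probab. 63, Birkh\"auser, 2011, 109--117.

\bibitem[Ho]{Hof} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. 228 (1977), 223--241.

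\bibitem[Ke]{Kes} H. Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975), 205--211.

\bibitem[KL]{KL} Y. Kifer, P.-D. Liu, \emph{Random dynamics}, Handbook of Dynamical Systems, Vol. 1B, Elsevier, 2006, 379--499.

\bibitem[MS1]{MS96} N. Makarov, S. Smirnov, \emph{Phase transition in subhyperbolic Julia sets}, Ergodic Theory Dynam. Systems 16 (1996), 125--157.

\bibitem[MS2]{MS00} N. Makarov, S. Smirnov, \emph{On ``thermodynamics'' of rational maps I. Negative spectrum}, Comm. Math. Phys. 211 (2000), 705--743.

\bibitem[MSU]{MSU} V. Mayer, B. Skorulski, M. Urba\'nski, \emph{Distance Expanding Random Mappings, Thermodynamical Formalism, Gibbs Measures and Fractal Geometry}, Lecture Notes in Math. 2036, Springer, 2011.

\bibitem[dMvS]{dMvS} W. de Melo, S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.

\bibitem[PR]{PRL} F. Przytycki, J. Rivera-Letelier, \emph{Geometric pressure for multimodal maps of the interval}, Mem. Amer. Math. Soc. 259 (2019); arXiv:1405.2443.

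\bibitem[Ru]{Rugh} H. H. Rugh, \emph{On the dimensions of conformal repellers. Randomness and parameter dependency}, Ann. of Math. 168 (2008), 695--748.

\bibitem[Zh]{Zhang} Y. Zhang, \emph{Thermodynamic formalism of interval maps for upper semi-continuous potentials: Makarov-Smirnov's formalism}, arXiv:1503.02535.

\end{thebibliography}

\end{document}
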